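\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{enumitem}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remark}{Remark}[section]
\newcommand{\1}{\mathbf 1}
\newcommand{\E}{\mathcal E}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}

\title[Rates for graph discretizations of the Steklov and Neumann problems]{Improved and optimal rates for graph discretizations of the Steklov and Neumann problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We study how fast the Steklov eigenvalues of a graph built on a maximal $\epsilon$-separated set approach those of a compact domain in a complete $n$-dimensional Riemannian manifold. For the proximity graph of radius $\rho$ introduced by Audet-Beaumont, we lower the error from $\sqrt\rho+\epsilon/\rho$ to $\rho+(\epsilon/\rho)^{2n/(n+1)}$, with or without boundary correction. The term $\rho$ is optimal. We then remove the second scale altogether: the classical Steklov problem on a graph of bounded degree with Voronoi weights has error $\epsilon^2$, and this order is optimal. Analogous bounds hold for the Neumann problem. All estimates are uniform under geometric bounds and explicit in the eigenvalue.
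\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the accuracy with which a graph built on an arbitrary net of a Riemannian domain reproduces its Steklov spectrum. Audet-Beaumont~\cite{AB} recently adapted the proximity graphs of Burago, Ivanov and Kurylev~\cite{BIK} to this problem and obtained uniform convergence rates. We improve these rates for the same graphs. We also reach the optimal order of convergence by changing the edge weights.

Throughout, $(H,g)$ is a complete Riemannian manifold of dimension $n\ge2$, and $M\subset H$ is a compact connected domain with smooth boundary $\Sigma$. We write $(H,M,g)\in\mathcal M_n$ if $|\sec_H|\le K$, the injectivity radius of $H$ is at least $i_0$, and the two-sided normal injectivity radius of $\Sigma$ is at least $r_{tub}$. The further bounds assumed in~\cite{AB}, on diameters and on the injectivity radius of $\Sigma$, are not needed. The Steklov and Neumann eigenvalues of $M$ are $0=\sigma_0<\sigma_1\le\cdots$ and $0=\lambda_0<\lambda_1\le\cdots$.

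\subsection{Discrete problems and main results}
Let $B$ be a maximal $\epsilon$-separated subset of $\Sigma$, and let $X\supset B$ be a maximal $\epsilon$-separated subset of $M$. The proximity graph joins vertices at distance less than $\rho$. Its energy $E_\rho$ contains correction factors $Q_{ij}$ near $\Sigma$. We allow any factors bounded above and below. This covers those of~\cite{AB} as well as $Q_{ij}\equiv1$. Precise definitions are in Section~\ref{sec:construction}, and the constants $c,C$ below depend only on $\mathcal M_n$ and on the bounds for $Q_{ij}$.

Let $\sigma_k(X,B)$ be the eigenvalues defined by $E_\rho$ and the averaged trace $T_\rho$. The main theorem of~\cite{AB} bounds $|\sigma_k(X,B)-\sigma_k|$ by $C_k(\sqrt\rho+\epsilon+\epsilon/\rho)$, with $C_k$ depending on $\sigma_k$. We improve the dependence on both $\rho$ and $\epsilon/\rho$.

\begin{theorem}\label{thm1}
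Let $(H,M,g)\in\mathcal M_n$ and $\epsilon\le\rho/16$. If $(1+\sigma_k)\rho\le c$, then
$$|\sigma_k(X,B)-\sigma_k|\le C\left((1+\sigma_k)\rho+\left(\frac\epsilon\rho\right)^{\frac{2n}{n+1}}\right)\sigma_k .$$
\end{theorem}

For fixed $k$ and the best choice of $\rho$, the error drops from $\epsilon^{1/3}$ to $\epsilon^{2n/(3n+1)}$.

Replacing $T_\rho$ by restriction to $B$ gives the classical Steklov eigenvalues $\sigma_k^N(X,B)$ of the proximity graph. For these, the bound of~\cite{AB} has an extra term $\rho/\sqrt\epsilon$. The true size of this term is its square.

\begin{theorem}\label{thm2}
Let $(H,M,g)\in\mathcal M_n$ and $\epsilon\le\rho/16$. If $(1+\sigma_k)\rho^2/\epsilon\le c$, then
$$|\sigma^N_k(X,B)-\sigma_k|\le C\left((1+\sigma_k)\frac{\rho^2}\epsilon+\left(\frac\epsilon\rho\right)^{\frac{2n}{n+1}}\right)\sigma_k .$$
Moreover, with $C_k$ depending also on $\sigma_k$,
$$\sigma_k-\sigma_k^N(X,B)\ge c\,\sigma_k^2\,\frac{\rho^2}{\epsilon}-C_k\left(\rho+\left(\frac\epsilon\rho\right)^{\frac{2n}{n+1}}\right).$$
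\end{theorem}

One would like more: the classical problem, a single scale, and the best possible rate. To achieve this, delete from $X\setminus B$ the points at distance less than $\epsilon$ from $\Sigma$, and call the remaining set $Y$. Join two points of $Y$ when their Voronoi cells share a face, with weight equal to the area of the face divided by the distance between the points. This \emph{Voronoi graph} has positive weights and bounded degree. Let $\sigma_k^V(X,B)$ be its classical Steklov eigenvalues, with boundary $B$.

\begin{theorem}\label{thm3}
Let $(H,M,g)\in\mathcal M_n$. If $(1+\sigma_k)\epsilon\le c$, then
$$|\sigma_k^V(X,B)-\sigma_k|\le C(1+\sigma_k)^2\epsilon^2\,\sigma_k .$$
\end{theorem}

Both graphs also have Neumann eigenvalues, denoted by $\lambda_k(X)$ and $\lambda_k^V(X,B)$. The bound for $\lambda_k(X)$ in~\cite{AB} is $C_k(\rho+\epsilon+\epsilon/\rho)$.

\begin{theorem}\label{thm4}
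Let $(H,M,g)\in\mathcal M_n$. If $\epsilon\le\rho/16$ and $(1+\sqrt{\lambda_k})\rho\le c$, then
$$|\lambda_k(X)-\lambda_k|\le C\left((1+\sqrt{\lambda_k})\rho+\left(\frac\epsilon\rho\right)^{\frac{2n}{n+1}}\right)\lambda_k .$$
If $(1+\sqrt{\lambda_k})\epsilon\le c$, then $|\lambda_k^V(X,B)-\lambda_k|\le C(1+\lambda_k)\epsilon^2\lambda_k$.
\end{theorem}

\begin{remark}
Section~\ref{sec:opt} shows that Theorem~\ref{thm3} is optimal in both $\epsilon$ and $\sigma_k$, already for surfaces. No other quantity computed from the Voronoi graph can improve the order $\epsilon^2$. In Theorem~\ref{thm1}, the term $\rho$ is optimal for the correction of~\cite{AB}. We do not determine the best exponent of $\epsilon/\rho$. For $n=2$ our exponent is $4/3$, the exponent $3/2$ fails, and reaching every exponent below $3/2$ would settle the Gauss circle problem.
\end{remark}

\subsection{Relationship with existing literature}
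The estimates of~\cite{BIK} for closed manifolds are linear in $\epsilon/\rho$. Lu~\cite{Lu} extended that method to the Neumann problem, and Aubry~\cite{Aubry} obtained uniform estimates from geodesic triangulations. For random samples, Calder and Garc\'ia Trillos~\cite{CG} gain accuracy from probabilistic cancellation, which is not available for an arbitrary net. For the Steklov problem, Colbois, Girouard and Raveendran~\cite{CGR} compared the two spectra up to constant factors, and Lyons~\cite{Lyons} proved convergence for random samples of Euclidean domains. The closest work is~\cite{AB}, from which we take the proximity graph, the averaged trace and the smoothing operator.

The Voronoi weights are classical. Christ, Friedberg and Lee~\cite{CFL} used them on random lattices, and they define the two-point flux finite volume scheme~\cite{EGH}, which Gao, Liu and Wu~\cite{GLW} analyzed on closed manifolds. The standard error analysis of this scheme is of first order. Second-order results for the Poisson equation are known in special planar settings~\cite{DN,Omnes}, and Eymard, Gallou\"et and Herbin~\cite{EGH2} list superconvergence on Voronoi meshes as an open problem. Theorems~\ref{thm3} and~\ref{thm4} prove it for eigenvalues, on separated nets in every dimension. Finite elements also give second order~\cite{AT}, but they require a triangulation and their weights need not be positive.

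The exponent $2n/(n+1)$ comes from the Fourier argument used for lattice points~\cite{Hlawka} and for distance sets~\cite{Falconer}; see~\cite{IS} for the link between the two. Our comparison principle is a gap-free variant of the perturbation arguments in~\cite{BO}. The proof of Theorem~\ref{thm3} compares a primal and a dual energy, in the manner of Prager and Synge~\cite{PS}.

\subsection{Sketch of the proof and plan of the paper}
Instead of comparing Rayleigh quotients in two directions, we compare resolvents. The errors made in the trace and in the discrete equation then enter quadratically. The only error that enters linearly is a single energy defect. We estimate it using the function $\psi=\frac12d(\cdot,X)^2$, or its analogue for $Y$, which is Lipschitz and of size $\epsilon^2$. Its gradient is the displacement from the nearest vertex, and the singular part of its Hessian lives on the Voronoi faces. Integrating by parts against $\psi$ therefore cancels first-order errors, however irregular the net is.

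Section~\ref{sec:construction} defines the discrete problems, and Section~\ref{sec:prelim} collects the analytic tools. Sections~\ref{sec:ctod} and~\ref{sec:dtoc} prove Theorem~\ref{thm1}. Theorems~\ref{thm2}, \ref{thm3} and~\ref{thm4} are proved in Sections~\ref{sec:restr}, \ref{sec:vor} and~\ref{sec:neu}. Section~\ref{sec:opt} contains the examples.

\section{Construction of the discrete operators}\label{sec:construction}

\subsection{Geometric setting and vertex sets}
Distances $d$ are measured in $H$, and $d_{ij}=d(x_i,x_j)$. A set is $\epsilon$-separated if distinct points are at distance at least $\epsilon$. We write $B_r(x)=B_r^H(x)\cap M$ and $N_s=\{x\in M:d(x,\Sigma)\le s\}$. The outward unit normal is $\nu$, and $f_\nu=\partial_\nu f$. We set
$$a(f,F)=\int_M\langle\nabla f,\nabla F\rangle,\qquad a(f)=a(f,f),\qquad h=\frac\epsilon\rho,\qquad\theta=\frac{2n}{n+1}.$$
The inner product and norm of $L^2(\Sigma)$ are $\langle\cdot,\cdot\rangle_\Sigma$ and $\|\cdot\|_\Sigma$.

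Let $V_i\subset M$ be the Voronoi cells of $X$, with volumes $m_i$. Let $W_b\subset\Sigma$ be the Voronoi cells of $B$, with areas $\mu_b$. We identify a function on $B$ with the function on $\Sigma$ that is constant on each $W_b$. Restriction to $B$ is denoted by $R$.

A \emph{discrete problem} $(E,T)$ consists of a nonnegative quadratic form $E$ on a finite-dimensional space and a linear map $T$ into $L^2(\Sigma)$, such that $E+\|T\cdot\|_\Sigma^2$ is positive definite. Its eigenvalues are
$$\hat\sigma_k=\min_{\dim T\mathcal L=k+1}\ \max_{v\in\mathcal L,\ Tv\ne0}\frac{E(v)}{\|Tv\|_\Sigma^2},$$
with $\hat\sigma_k=\infty$ if no such subspace $\mathcal L$ exists.

\subsection{The proximity graph}
Let $\nu_n$ be the volume of the Euclidean unit ball, and put
$$c_\phi=\frac{n+2}{2\nu_n},\qquad\phi(s)=c_\phi\max\{1-s^2,0\},\qquad k_r(x,y)=r^{-n}\phi(d(x,y)/r).$$
Then $\int\phi(|z|)\,dz=2c_\phi\int_{|z|<1}z_1^2\,dz=1$. Let $Q_{ij}=Q_{ji}$ satisfy $C_Q^{-1}\le Q_{ij}\le C_Q$, with $Q_{ij}=1$ when $x_i$ and $x_j$ are both at distance at least $\rho$ from $\Sigma$. The factors in~\cite[Section 2.2]{AB} have these properties with $C_Q=C_Q(n)$. Summing over ordered pairs, define
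$$E_\rho(v)=\frac{2c_\phi}{\rho^{n+2}}\sum_{d_{ij}<\rho}m_im_jQ_{ij}(v_i-v_j)^2,\qquad
(T_\rho v)_b=\frac{\sum_ik_\rho(x_b,x_i)m_iv_i}{\sum_ik_\rho(x_b,x_i)m_i}.$$
The eigenvalues of $(E_\rho,T_\rho)$ are $\sigma_k(X,B)$, and those of $(E_\rho,R)$ are $\sigma^N_k(X,B)$. The eigenvalues of $E_\rho$ with respect to $\sum m_iv_i^2$ are $\lambda_k(X)$.

\subsection{The Voronoi graph}
Let $Y=B\cup\{x\in X:d(x,\Sigma)\ge\epsilon\}$, with closed Voronoi cells $U_i\subset M$. Every point of $M$ is within $3\epsilon$ of $Y$, and every point of $\Sigma$ is at distance less than $\epsilon$ from $B$. Hence $U_b\cap\Sigma=W_b$ for $x_b\in B$, and the other cells do not meet $\Sigma$. Let $\Gamma_{ij}=U_i\cap U_j$, with $(n-1)$-dimensional measure $|\Gamma_{ij}|$. Summing over unordered pairs, define
$$E_V(v)=\sum_{\{i,j\}}\frac{|\Gamma_{ij}|}{d_{ij}}(v_i-v_j)^2 .$$
The eigenvalues of $(E_V,R)$ are $\sigma_k^V(X,B)$. The eigenvalues of $E_V$ with respect to $\sum\mathrm{Vol}(U_i)v_i^2$ are $\lambda_k^V(X,B)$.

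For a function $v$ on $X$ or on $Y$, we write $\bar v$ for the function on $M$ equal to $v_i$ on the $i$-th cell.

\section{Preliminary results}\label{sec:prelim}

\subsection{Comparative geometry}
Put $q_x=\frac12d(x,\cdot)^2$ and $q_i=q_{x_i}$. There is a controlled radius $r_0>0$ with the following standard properties.
\begin{enumerate}[label=(G\arabic*)]
\item If $d(x,y)<r_0$, then $\nabla q_x(y)=-\exp_y^{-1}x$ and $|\nabla^2q_x(y)-g|\le Cd(x,y)^2$. On the ball of radius $r\le r_0$, the map $\exp_x$ is $(1+Cr^2)$-bi-Lipschitz.
\item The signed distance to $\Sigma$ is smooth and has Hessian bounded by $C$ within distance $r_0$ of $\Sigma$.
\item Each ball $B^H_{r_0}(z)$ has coordinates centred at $z$ with $g_{ab}(0)=\delta_{ab}$ and $|\partial g_{ab}|\le C$. We call them the \emph{chart at $z$}.
\end{enumerate}
Here (G1) and (G2) follow from Rauch and Riccati comparison (see~\cite{Gray} and~\cite[Section 3.1]{AB}), and (G3) holds in harmonic coordinates~\cite{JK}.

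In these charts $\Sigma$ is locally a graph of bounded $C^{1,1}$ norm. So for $r\le c$ we have $\mathrm{Vol}\,B_r(x)\asymp r^n$ for $x\in M$, and $\Sigma\cap B_r(x)$ has area at most $Cr^{n-1}$. Also $m_i\asymp\epsilon^n$ and $\mu_b\asymp\epsilon^{n-1}$. The Poincar\'e inequality
\begin{equation}\label{poincare}
\inf_{s\in\mathbb R}\|\varphi-s\|_{L^p(B_r(x))}\le Cr\|\nabla\varphi\|_{L^p(B_{Cr}(x))}
\end{equation}
holds for $p=1,2$, and for $p=1$ it extends to functions of bounded variation.

Let $t=d(\cdot,\Sigma)$. Cutting off $-\nabla t$ gives a vector field $\Xi$ on $M$ with $|\Xi|+|\nabla\Xi|\le C$ and $\Xi=-\nabla t$ on $N_{r_0/2}$. The divergence theorem for $\varphi\,\Xi$ on $\{t\ge s\}$ gives
\begin{equation}\label{trace}
\int_{\{t=s\}}\varphi\le C\int_M(\varphi+|\nabla\varphi|)\qquad(\varphi\ge0,\ 0\le s\le r_0/2).
\end{equation}

\subsection{Regularity tools}
Let $\E_\Lambda$ be the span of the Steklov eigenfunctions with eigenvalue at most $\Lambda$, and let $\kappa=1+\Lambda$. For a smooth function $f$, put $Z_f=\nabla_{\nabla f}\nabla f+(\Delta f)\nabla f$. Bochner's formula gives
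\begin{equation}\label{bochner}
\dv Z_f=|\nabla^2f|^2+\Ric(\nabla f,\nabla f)+2\langle\nabla f,\nabla\Delta f\rangle+(\Delta f)^2 .
\end{equation}
The next lemma combines Rellich's identity, used as in~\cite{CGH}, with a weighted form of Reilly's formula~\cite{Reilly}.

\begin{lemma}\label{reg}
Let $f\in\E_\Lambda$ and $s>0$. Then
\begin{equation}\label{regeq}
\int_\Sigma|\nabla f|^2\le C\kappa\,a(f),\qquad\int_{N_s}|\nabla f|^2\le C\kappa s\,a(f),\qquad\int_M|\nabla^2f|^2\le C\kappa^2a(f).
\end{equation}
Moreover, for every Lipschitz function $\psi$ on $\Sigma$,
\begin{equation}\label{reilly}
\left|\int_\Sigma\psi\langle Z_f,\nu\rangle-f_\nu\langle\nabla_\Sigma\psi,\nabla_\Sigma f\rangle\right|\le C\kappa^2\|\psi\|_\infty\,a(f).
\end{equation}
\end{lemma}

\begin{proof}
As $f$ is harmonic, the divergence of $|\nabla f|^2\Xi-2\langle\Xi,\nabla f\rangle\nabla f$ is $O(|\nabla f|^2)$. Hence $\int_\Sigma(|\nabla_\Sigma f|^2-f_\nu^2)\le Ca(f)$. Since $\|f_\nu\|_\Sigma^2\le\Lambda a(f)$, the first bound follows. The harmonic extension of $f_\nu$ lies in $\E_\Lambda$ and has energy at most $\Lambda^2a(f)$. So the first bound also gives $\|\nabla_\Sigma f_\nu\|_\Sigma^2\le C\kappa^3a(f)$.

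On $\Sigma$, harmonicity and (G2) give
$$\langle Z_f,\nu\rangle=\nabla^2f(\nabla f,\nu)=\langle\nabla_\Sigma f,\nabla_\Sigma f_\nu\rangle-f_\nu\Delta_\Sigma f+O(|\nabla f|^2).$$
Multiply by $\psi$ and integrate the term $\Delta_\Sigma f$ by parts. The integral in \eqref{reilly} becomes
$$\int_\Sigma\psi\left(2\langle\nabla_\Sigma f,\nabla_\Sigma f_\nu\rangle+O(|\nabla f|^2)\right),$$
and \eqref{reilly} follows by Cauchy--Schwarz. Taking $\psi=1$ and integrating \eqref{bochner} gives the Hessian bound. The bound on $N_s$ then follows from \eqref{trace} with $\varphi=|\nabla f|^2$.
\end{proof}

Since we only control $f$ in $H^2$, we regularize it before evaluating it at vertices. The construction is that of Cl\'ement~\cite{Clement}. For $0<r\le c$, let $\{z_\alpha\}$ be a maximal $r$-separated subset of $M$, and let $\mathcal U=\{y\in H:d(y,M)<10r\}$. Normalizing cutoffs of the functions $q_{z_\alpha}/r^2$ gives a partition of unity $\{\chi_\alpha\}$ on $\mathcal U$. It has bounded overlap, $\chi_\alpha$ is supported in $B^H_{12r}(z_\alpha)$, and $|\nabla^j\chi_\alpha|\le Cr^{-j}$ for $j\le2$. With a large enough constant $C$, define on $M$
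$$G_1(x)^2=\frac C{r^n}\int_{B_{Cr}(x)}|\nabla f|^2,\qquad G_2(x)^2=\frac C{r^n}\int_{B_{Cr}(x)}\left(|\nabla f|^2+|\nabla^2f|^2\right).$$
If $f\in\E_\Lambda$, then \eqref{regeq} and Fubini's theorem give
\begin{equation}\label{Gbounds}
\int_MG_1^2\le Ca(f),\qquad\int_MG_2^2\le C\kappa^2a(f),\qquad\int_{N_{20r}}G_1^2+r\int_\Sigma G_1^2\le C\kappa r\,a(f).
\end{equation}
By bounded overlap, the volume integrals may be replaced by $r^n$ times the sum over an $r$-separated set.

\begin{lemma}\label{clement}
There is a linear map $f\mapsto\tilde f$ from $H^2(M)$ to $C^\infty(\mathcal U)$ such that, for each $x\in M$,
$$|\nabla\tilde f|\le G_1(x)\quad\text{and}\quad|\nabla^2\tilde f|\le G_2(x)\quad\text{on }\mathcal U\cap B^H_{20r}(x).$$
If $f\in\E_\Lambda$, then
\begin{equation}\label{approx}
r^{-4}\|f-\tilde f\|_{L^2(M)}^2+r^{-3}\|f-\tilde f\|_\Sigma^2+r^{-2}a(f-\tilde f)\le C\kappa^2a(f).
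\end{equation}
\end{lemma}

\begin{proof}
Let $\ell_\alpha$ be the affine function in the chart at $z_\alpha$ such that $f-\ell_\alpha$ and its first coordinate derivatives have mean zero on $B_r(z_\alpha)$. Set $\tilde f=\sum\chi_\alpha\ell_\alpha$.

Fix $x$, and consider indices with $z_\alpha,z_\beta\in B_{32r}(x)$. By (G3), $|\nabla\ell_\alpha|+|\nabla^2\ell_\alpha|\le CG_1(x)$. Apply \eqref{poincare} to $f-\ell_\alpha$ and to its derivatives. It shows that the quadratic mean of $|f-\ell_\alpha|+r|\nabla(f-\ell_\alpha)|$ on $B_{40r}(x)$ is at most $C\min\{rG_1(x),r^2G_2(x)\}$.

In one chart, $\ell_\alpha-\ell_\beta$ differs from an affine function by $O(r^2G_1(x))$, with gradient error $O(rG_1(x))$. An affine function is controlled on $B^H_{40r}(x)$ by its quadratic mean on $B_r(x)$. Therefore
$$|\ell_\alpha-\ell_\beta|+r|\nabla(\ell_\alpha-\ell_\beta)|\le C\min\{rG_1(x),r^2G_2(x)\}\quad\text{on }B^H_{40r}(x).$$
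Differentiating $\tilde f=\ell_\beta+\sum_\alpha\chi_\alpha(\ell_\alpha-\ell_\beta)$ gives the pointwise bounds, once the constant in $G_1,G_2$ is enlarged. The two interior terms in \eqref{approx} are bounded using $f-\tilde f=\sum\chi_\alpha(f-\ell_\alpha)$ and \eqref{Gbounds}. The boundary term is then bounded by \eqref{trace} with $\varphi=(f-\tilde f)^2$.
\end{proof}

Our test functions will be $u=\tilde f|_X$ with $r=\rho$, and $u=\tilde f|_Y$ with $r=\epsilon$. In each of the three Steklov problems, $Tu(z)$ is a mean of values of $\tilde f$ at points within $2r$ of $z$. Hence $|Tu-\tilde f|\le2rG_1$ on $\Sigma$. By \eqref{Gbounds} and \eqref{approx},
\begin{equation}\label{traceerr}
\|Tu-f\|_\Sigma^2\le C\kappa r^2a(f)\qquad(f\in\E_\Lambda,\ \kappa r\le1).
\end{equation}

\subsection{A comparison principle}

\begin{proposition}\label{compare}
Let $(E,T)$ be a discrete problem. Fix $k\ge1$, $C_0\ge1$ and $\gamma>0$, and set $\tau=\sigma_k$ and $\Lambda=16C_0\tau$. Assume that for every $v$ there is $F\in H^1(M)$ with
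\begin{equation}\tag{S}\label{S}
a(F)\le C_0E(v),\qquad\tau\|F-Tv\|_\Sigma^2\le E(v)/16 .
\end{equation}
Assume also that for every $f\in\E_\Lambda$ there is $u$ with
\begin{align}
\tau\|Tu-f\|_\Sigma^2&\le\min\{\gamma,1/4\}\,a(f),\tag{A1}\label{A1}\\
|E(u,v)-\langle f_\nu,Tv\rangle_\Sigma|^2&\le\gamma\,a(f)E(v)\quad\text{for all }v,\tag{A2}\label{A2}\\
|E(u)+a(f)-2\langle f_\nu,Tu\rangle_\Sigma|&\le\gamma\,a(f).\tag{A3}\label{A3}
\end{align}
Then $|\hat\sigma_k-\sigma_k|\le C\gamma(1+\gamma)\sigma_k$, with an absolute constant $C$.
\end{proposition}

\begin{proof}
All norms and inner products are those of $L^2(\Sigma)$. Put $A=a+\tau\|\cdot\|^2$ and $\hat A=E+\tau\|T\cdot\|^2$. For $\varphi\in L^2(\Sigma)$, let $f$ and $w$ solve
$$A(f,F)=\langle\varphi,F\rangle\ \text{ for all }F,\qquad\hat A(w,v)=\langle\varphi,Tv\rangle\ \text{ for all }v.$$
Define $S\varphi=f|_\Sigma$ and $\hat S\varphi=Tw$. These operators are compact, self-adjoint and nonnegative. Their eigenvalues are $s_j=(\sigma_j+\tau)^{-1}$ and $\hat s_j=(\hat\sigma_j+\tau)^{-1}$, so $s_k=1/(2\tau)$. Also
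\begin{equation}\label{dualvar}
\langle\hat S\varphi,\varphi\rangle=\max_{v\neq0}\langle\varphi,Tv\rangle^2/\hat A(v).
\end{equation}

\emph{High modes.} If $\varphi\perp\E_\Lambda$, then $|\langle\varphi,F\rangle|\le\|\varphi\|(a(F)/\Lambda)^{1/2}$ for every $F$. By \eqref{S} and \eqref{dualvar},
\begin{equation}\label{high}
\langle\hat S\varphi,\varphi\rangle\le\|\varphi\|^2/(4\tau).
\end{equation}

\emph{Low modes.} If $\varphi\in\E_\Lambda$, then $f\in\E_\Lambda$, $\varphi=f_\nu+\tau f$, and $a(f)\le A(f)\le\|\varphi\|^2/\tau$. Take $u$ as in the hypothesis and let $e=Tu-f$. Then
$$\hat A(w-u,v)=\langle f_\nu,Tv\rangle-E(u,v)-\tau\langle e,Tv\rangle ,$$
so $\hat A(w-u)\le2\gamma a(f)$ by \eqref{A1} and \eqref{A2}. Expanding $\hat A(w-u)$ gives
$$\langle(\hat S-S)\varphi,\varphi\rangle=\hat A(w-u)-\tau\|e\|^2-\big(E(u)+a(f)-2\langle f_\nu,Tu\rangle\big).$$
Moreover $(\hat S-S)\varphi=T(w-u)+e$. Consequently
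\begin{equation}\label{low}
|\langle(\hat S-S)\varphi,\varphi\rangle|\le\frac{4\gamma}\tau\|\varphi\|^2,\qquad\|(\hat S-S)\varphi\|\le\frac{3\sqrt\gamma}\tau\|\varphi\| .
\end{equation}

\emph{Min--max.} Testing on the first $k+1$ eigenfunctions gives $\hat s_k\ge s_k-4\gamma/\tau$. Next let $\varphi$ be orthogonal to the first $k$ eigenfunctions, and write $\varphi=\varphi_1+\varphi_2$ with $\varphi_1\in\E_\Lambda$ and $\varphi_2\perp\E_\Lambda$. By \eqref{high} and \eqref{low},
$$\tau\langle\hat S\varphi,\varphi\rangle\le\left(\tfrac12+4\gamma\right)\|\varphi_1\|^2+6\sqrt\gamma\,\|\varphi_1\|\|\varphi_2\|+\tfrac14\|\varphi_2\|^2\le\left(\tfrac12+40\gamma\right)\|\varphi\|^2 .$$
Hence $|\hat s_k-s_k|\le40\gamma/\tau$.

It remains to bound $\hat s_k$ from below. Let $\varphi$ be in the span of the first $k+1$ eigenfunctions. Then $\|\varphi\|^2\le2\tau A(f)$ and $\|f_\nu\|^2\le\tau a(f)$. From \eqref{A1} we get $\langle\varphi,Tu\rangle\ge(1-2^{-1/2})A(f)$. From \eqref{A1} and \eqref{A3} we get $E(u)\le(2+\gamma)a(f)$, and so $\hat A(u)\le(3+\gamma)A(f)$. Thus \eqref{dualvar} gives $\hat s_k\ge c/((1+\gamma)\tau)$. We conclude because $|\hat\sigma_k-\sigma_k|=|\hat s_k-s_k|/(\hat s_ks_k)$.
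\end{proof}

\section{From continuous to discrete: the energy estimate}\label{sec:ctod}

In this section $r=\rho$ and $\kappa\rho\le c$. We show that $E_\rho(\tilde f|_X)$ is close to $a(f)$.

\subsection{Quadrature with Voronoi weights}

\begin{lemma}\label{quad}
Let $d(z,\Sigma)>20\rho$, and let $\varphi\in C^2$ be supported in $B_{18\rho}(z)$. Then
$$\left|\sum_im_i\varphi(x_i)-\int_M\varphi\right|\le C\epsilon^2\rho^n\|\nabla^2\varphi\|_\infty .$$
\end{lemma}

\begin{proof}
The function $\psi=\min_iq_i$ is Lipschitz, and $0\le\psi\le\epsilon^2$. For $y\in V_i$, Taylor's formula along the geodesic from $y$ to $x_i$ gives
$$\varphi(x_i)-\varphi(y)=-\langle\nabla\varphi,\nabla\psi\rangle(y)+O(\epsilon^2\|\nabla^2\varphi\|_\infty)$$
almost everywhere. Integrate, and use $-\int\langle\nabla\varphi,\nabla\psi\rangle=\int\psi\Delta\varphi$.
\end{proof}

\subsection{Counting pairs of vertices}

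\begin{lemma}\label{pairs}
Let $d(z_\alpha,\Sigma)>20\rho$. In the chart at $z_\alpha$, for every unit vector $p\in\mathbb R^n$,
$$\left|\frac{2c_\phi}{\rho^{n+2}}\sum_{d_{ij}<\rho}m_im_j\chi_\alpha(x_i)\big(p\cdot(x_j-x_i)\big)^2-\int_M\chi_\alpha\right|\le C\rho^n(\rho+h^\theta).$$
\end{lemma}

\begin{proof}
Dilate the chart by $1/\rho$ and write $\chi=\chi_\alpha$, which now has bounded $C^2$ norm. On the ball $\{|x|\le17\}$ consider the measures
$$\mu=\rho^{-n}\sum m_i\delta_{x_i},\qquad\lambda=\rho^{-n}\,\mathrm{Vol},\qquad\eta=\mu-\lambda .$$
Their masses are bounded. The density of $\lambda$ is $1+O(\rho)$, and $d(x,y)/\rho=(1+O(\rho))|x-y|$.

Let $\zeta\ge0$ be a smooth radial function of integral $1$ supported in the unit ball, and let $\zeta_s=s^{-n}\zeta(\cdot/s)$. With $\delta=h^\theta$ and $C$ large, set
$$k^\pm=\1_{\{|w|<1\pm(\delta+C\rho)\}}*\zeta_\delta,\qquad\mathcal K^\pm(w)=2c_\phi(p\cdot w)^2k^\pm(w).$$
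Then $k^-(y-x)\le\1_{\{d(x,y)<\rho\}}\le k^+(y-x)$. So it suffices to prove that
$$\iint\chi(x)\mathcal K^\pm(y-x)\,d\mu(x)\,d\mu(y)=\int\chi\,d\lambda+O(\rho+h^\theta).$$

Expand $\mu=\lambda+\eta$. Since $\int\mathcal K^\pm=1+O(\delta+\rho)$, the term $\lambda\otimes\lambda$ gives the right-hand side. Up to $O(\rho)$, the two mixed terms are $\int\mathcal K^\pm\cdot\int\chi\,d\eta$ and $\int(\chi*\mathcal K^\pm)\,d\eta$. Both are $O(h^2)$ by Lemma~\ref{quad}.

For the term $\eta\otimes\eta$, expand $(p\cdot y-p\cdot x)^2$ and insert a cutoff in $y$. We obtain three integrals of the form
$$\mathcal I=\iint k^\pm(y-x)\varphi_1(x)\varphi_2(y)\,d\eta(x)\,d\eta(y),$$
where the $\varphi_j$ are supported in $\{|x|\le16\}$ and have bounded $C^1$ norm. We claim that such a function $\varphi$ satisfies
\begin{equation}\label{fourier}
\int_{|\xi|\le L}|\widehat{\varphi\eta}(\xi)|^2\,d\xi\le C\left((hL)^\theta+(hL)^n\right)\qquad(L\ge1).
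\end{equation}
As $\hat\zeta\ge\cos1$ on the unit ball, it is enough to bound the squared $L^2$ norm of $\Phi=\zeta_{1/L}*(\varphi\eta)$. This function has bounded support and bounded $L^1$ norm.

Suppose $hL\le1$. The measure $\eta$ has total mass zero on each cell, and cells have diameter $O(h)$. The function $\zeta_{1/L}(x-\cdot)\varphi$ is $CL^{n+1}$-Lipschitz, and the cells meeting its support have total measure $O(L^{-n})$. So $|\Phi|\le ChL$, and $(hL)^2\le(hL)^\theta$. Suppose instead $hL\ge1$. A ball of radius $1/L$ contains boundedly many vertices, each of mass $O(h^n)$. So $|\Phi|\le C(hL)^n$ and $\|\Phi\|_2^2\le\|\Phi\|_\infty\|\Phi\|_1\le C(hL)^n$. This proves \eqref{fourier}.

The decay of the Fourier transform of a ball gives
$$|\hat k^\pm(\xi)|\le C(1+|\xi|)^{-\frac{n+1}2}(1+\delta|\xi|)^{-n}.$$
Apply Plancherel's theorem, Cauchy--Schwarz and \eqref{fourier} on dyadic shells. Since $\theta<\frac{n+1}2$,
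$$|\mathcal I|\le C\sum_{L=1,2,4,\dots}L^{-\frac{n+1}2}(1+\delta L)^{-n}\left((hL)^\theta+(hL)^n\right)\le C\left(h^\theta+h^n\delta^{-\frac{n-1}2}\right)=2Ch^\theta .\qedhere$$
\end{proof}

\subsection{Energy of the discretized functions}

\begin{lemma}\label{energy}
If $f\in\E_\Lambda$ and $u=\tilde f|_X$, then $|E_\rho(u)-a(f)|\le C(\kappa\rho+h^\theta)a(f)$.
\end{lemma}

\begin{proof}
By \eqref{approx}, $|a(\tilde f)-a(f)|\le C\kappa\rho\,a(f)$. Write $a(\tilde f)=\sum a_\alpha$ with $a_\alpha=\int_M\chi_\alpha|\nabla\tilde f|^2$. Write $E_\rho(u)=\sum E_\alpha$ by inserting the factor $\chi_\alpha(x_i)$. Below, $G_1$ and $G_2$ are evaluated at $z_\alpha$.

If $z_\alpha\in N_{20\rho}$, then $E_\alpha+a_\alpha\le C\rho^nG_1^2$. By \eqref{Gbounds}, these indices contribute at most $C\kappa\rho\,a(f)$.

For the other indices, $Q_{ij}=1$ in $E_\alpha$. Let $p=\nabla\tilde f(z_\alpha)$. In the chart at $z_\alpha$, Lemma~\ref{clement} gives
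$$(u_j-u_i)^2=\big(p\cdot(x_j-x_i)\big)^2+O(\rho^3G_1G_2),\qquad|\nabla\tilde f|^2=|p|^2+O(\rho G_1G_2).$$
By Lemma~\ref{pairs}, $|E_\alpha-a_\alpha|\le C\rho^n\big((\rho+h^\theta)G_1^2+\rho G_1G_2\big)$. Sum over $\alpha$, using Cauchy--Schwarz and \eqref{Gbounds}.
\end{proof}

\section{From discrete to continuous: proof of Theorem~\ref{thm1}}\label{sec:dtoc}

\subsection{Smoother estimates}
In this subsection $(r,T)$ is either $(\rho,T_\rho)$ on $X$ or $(\epsilon,R)$ on $Y$. For a discrete function $v$, define
$$I_rv(x)=\frac1{\Theta_r(x)}\int_Mk_r(x,y)\bar v(y)\,dy,\qquad\omega(x)^2=\frac1{r^{n+2}}\int_{B_{5r}(x)}(\bar v(y)-\bar v(x))^2\,dy,$$
where $\Theta_r(x)=\int_Mk_r(x,y)\,dy\ge c$. The function $\omega$ acts as a pointwise gradient, in the spirit of Haj\l asz~\cite{Hajlasz}.

\begin{lemma}\label{smooth}
Almost everywhere, $|\bar v(x)-\bar v(y)|\le Cr(\omega(x)+\omega(y))$ for $d(x,y)\le2r$. Moreover
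$$|I_rv-\bar v|\le Cr\omega,\qquad|\nabla I_rv|\le C\omega,\qquad\|I_rv-Tv\|_\Sigma^2\le Cr\int_M\omega^2 .$$
On the proximity graph, $\int_M\omega^2\le CE_\rho(v)$.
\end{lemma}

\begin{proof}
By Cauchy--Schwarz, any mean of $\bar v$ over $B_{5r}(x)$ with density at most $Cr^{-n}$ is within $Cr\omega(x)$ of $\bar v(x)$. This bounds $I_rv-\bar v$. It also gives the first claim, by comparing $\bar v(x)$ and $\bar v(y)$ with the mean over $B_r(x)$. The gradient bound follows from
\begin{equation}\label{gradI}
\nabla I_rv(x)=\frac{2c_\phi}{r^{n+2}\Theta_r(x)}\int_{B_r(x)}\exp_x^{-1}(y)\,\big(\bar v(y)-I_rv(x)\big)\,dy .
\end{equation}
If $z\in\Sigma$, both $I_rv(z)$ and $Tv(z)$ are means of the above type, for every $x\in B_r(z)$. So $|I_rv(z)-Tv(z)|^2\le Cr^{2-n}\int_{B_r(z)}\omega^2$. Integrating over $\Sigma$ gives the trace bound.

For the last claim, let $J(s)$ be the integral of $(\bar v(x)-\bar v(y))^2$ over pairs in $M$ with $d(x,y)<s$. Since $\epsilon\le\rho/16$, we have $J(\rho/2)\le C\rho^{n+2}E_\rho(v)$. By (G2), the midpoint of a pair with $d(x,y)<s$ lies within $Cs^2$ of $M$. Hence $B_{3s/4}(x)\cap B_{3s/4}(y)$ has volume at least $cs^n$. Averaging the triangle inequality over this set gives $J(s)\le CJ(3s/4)$. Iterating, $J(5\rho)\le CJ(\rho/2)$.
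\end{proof}

In particular $E_\rho$ vanishes only on constants, so $(E_\rho,T_\rho)$ and $(E_\rho,R)$ are discrete problems.

\subsection{The key lemma}

\begin{lemma}\label{residual}
Let $f\in\E_\Lambda$, $\kappa\rho\le c$ and $u=\tilde f|_X$. For every $v$,
$$|E_\rho(u,v)-a(f,I_\rho v)|^2\le C(\kappa\rho+h^2)\,a(f)E_\rho(v).$$
\end{lemma}

\begin{proof}
By \eqref{approx} and Lemma~\ref{smooth}, we may replace $a(f,I_\rho v)$ by $a(\tilde f,I_\rho v)$. Let $\hat x$ be the vertex whose cell contains $x$. Then $E_\rho(u,v)=\int_M\mathcal J$, where
$$\mathcal J(x)=\frac{2c_\phi}{\rho^{n+2}}\int_{\{y:\,d(\hat x,\hat y)<\rho\}}Q_{\hat x\hat y}\big(\tilde f(\hat y)-\tilde f(\hat x)\big)\big(\bar v(y)-\bar v(x)\big)\,dy .$$
Both $\mathcal J$ and $\langle\nabla\tilde f,\nabla I_\rho v\rangle$ are $O(G_1\omega)$. By \eqref{Gbounds}, their integrals over $N_{3\rho}$ are at most $C(\kappa\rho\,a(f)E_\rho(v))^{1/2}$.

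Let $x\notin N_{3\rho}$, so that $Q_{\hat x\hat y}=1$. Taylor's formula gives
$$\tilde f(\hat y)-\tilde f(\hat x)=\langle\nabla\tilde f(x),\exp_x^{-1}y\rangle+O\big(\epsilon G_1(x)+\rho^2G_2(x)\big).$$
The conditions $d(\hat x,\hat y)<\rho$ and $d(x,y)<\rho$ agree outside the shell $\mathcal S_x=\{y:|d(x,y)-\rho|\le2\epsilon\}$. By (G1), $\Theta_\rho(x)=1+O(\rho^2)$ and $\int_{B_\rho(x)}\exp_x^{-1}(y)\,dy=O(\rho^{n+3})$. So in \eqref{gradI} we may replace $\Theta_\rho(x)$ by $1$ and $I_\rho v(x)$ by $\bar v(x)$, at a cost $O(\rho^2\omega(x))$. Using the first claim of Lemma~\ref{smooth} on the shell, we obtain
$$|\mathcal J-\langle\nabla\tilde f,\nabla I_\rho v\rangle|(x)\le C(hG_1+\rho G_2)(x)\,\omega(x)+\frac{CG_1(x)}{\rho^n}\int_{\mathcal S_x}(\omega(x)+\omega(y))\,dy .$$
Each shell has volume at most $Ch\rho^n$, and the relation $y\in\mathcal S_x$ is symmetric. By Cauchy--Schwarz in the pair $(x,y)$, the last term has integral at most $Ch\|G_1\|_2\|\omega\|_2$. The lemma follows from \eqref{Gbounds}.
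\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}
The case $k=0$ is trivial. For $k\ge1$ we apply Proposition~\ref{compare} to $(E_\rho,T_\rho)$. Lemma~\ref{smooth} gives
\begin{equation}\label{stab}
a(I_\rho v)\le C_0E_\rho(v),\qquad\|I_\rho v-T_\rho v\|_\Sigma^2\le C\rho\,E_\rho(v).
\end{equation}
This is \eqref{S} when $\sigma_k\rho\le c$. Take $\Lambda=16C_0\sigma_k$, so that $\kappa\asymp1+\sigma_k$. Let $u=\tilde f|_X$ and $\gamma=C(\kappa\rho+h^\theta)$, which is bounded.

Condition \eqref{A1} follows from \eqref{traceerr}. For \eqref{A2}, note that $a(f,I_\rho v)=\langle f_\nu,I_\rho v\rangle_\Sigma$ and $\|f_\nu\|_\Sigma^2\le\kappa a(f)$. Then use \eqref{stab}, Lemma~\ref{residual} and $h^2\le h^\theta$. Finally, the quantity in \eqref{A3} equals
$$E_\rho(u)-a(f)-2\langle f_\nu,T_\rho u-f\rangle_\Sigma ,$$
which is bounded by Lemma~\ref{energy} and \eqref{traceerr}. \qed

\section{Proof of Theorem~\ref{thm2}}\label{sec:restr}

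As in~\cite[Section 6]{AB}, Jensen's inequality and $\mu_b\le Cm_b/\epsilon$ give
$$\|T_\rho v-Rv\|_\Sigma^2\le\frac C{\rho^n}\sum_b\sum_{i:\,d_{bi}<\rho}\mu_bm_i(v_i-v_b)^2\le C\frac{\rho^2}\epsilon E_\rho(v).$$
So \eqref{stab} holds for $R$ with $\rho^2/\epsilon\ge\rho$ in place of $\rho$. The proof of Theorem~\ref{thm1} now applies to $(E_\rho,R)$ with $\gamma=C(\kappa\rho^2/\epsilon+h^\theta)$. This gives the first assertion.

For the second we sharpen the necessity argument of~\cite{AB}. Let $f$ be in the span of the first $k+1$ eigenfunctions, with $\|f\|_\Sigma=1$. Put $u=\tilde f|_X$ and $w=\1_Bu$. Then $\|Ru\|_\Sigma=1+O_k(\rho)$ by \eqref{traceerr}, and $E_\rho(u)\le\sigma_k+C_k(\rho+h^\theta)$ by Lemma~\ref{energy}. Since $m_b\le C\epsilon\mu_b$,
$$E_\rho(w)\le C_1\frac\epsilon{\rho^2}\|Ru\|_\Sigma^2,\qquad|E_\rho(u,w)|\le C\frac\epsilon\rho\int_\Sigma|Ru|\,G_1\le C_kh .$$
Let $s=\sigma_k\rho^2/(4C_1\epsilon)$, which we may assume is at most $1$. Then $sh\le C_k\rho$ and $(1+s)^{-2}\le1-3s/4$. As $R(u+sw)=(1+s)Ru$,
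$$\frac{E_\rho(u+sw)}{\|R(u+sw)\|_\Sigma^2}\le\frac{\sigma_k+s\sigma_k/4}{(1+s)^2}+C_k(\rho+h^\theta)\le\sigma_k-\frac{s\sigma_k}2+C_k(\rho+h^\theta).$$
The map $f\mapsto R(u+sw)$ is linear and injective, so min--max completes the proof. \qed

\section{The Voronoi graph: proof of Theorem~\ref{thm3}}\label{sec:vor}

In this section $r=\epsilon$, $\kappa\epsilon\le c$, and $\psi=\min_{x_i\in Y}q_i$. The function $\psi$ is Lipschitz, equals $q_i$ on $U_i$, and satisfies $0\le\psi\le C\epsilon^2$.

\subsection{Geometry of the cells}
On $\Gamma_{ij}$ we have $\nabla(q_i-q_j)(y)=\exp_y^{-1}x_j-\exp_y^{-1}x_i$. By (G1),
\begin{equation}\label{normal}
|\nabla(q_i-q_j)|=(1+O(\epsilon^2))\,d_{ij}.
\end{equation}
Let $n_{ij}$ be the unit vector in this direction; it points out of $U_i$. In the chart at $x_i$, the same gradient is $x_j-x_i+O(\epsilon^2)$ on $B^H_{3\epsilon}(x_i)$. So $\Gamma_{ij}$ lies in a smooth graph of bounded slope, and $|\Gamma_{ij}|\le C\epsilon^{n-1}$.

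If $y$ is equidistant from three vertices, their images under $\exp_y^{-1}$ are distinct points of a sphere and so are not collinear. Such points $y$ therefore form a set of codimension two. Next, let $y\in W_b$. The signed distance to $\Sigma$ vanishes at both ends of the geodesic from $y$ to $x_b$, so (G2) gives
\begin{equation}\label{tangent}
|\partial_\nu q_b|\le C\epsilon^2\quad\text{on }W_b .
\end{equation}
With \eqref{normal}, this shows that the faces meet $\Sigma$ transversally. Hence the divergence theorem holds on each $U_i$, whose boundary consists of the faces $\Gamma_{ij}$ and, if $x_i\in B$, of $W_i$.

Apply it to $\varphi\nabla q_i$ with $\varphi\ge0$, and sum over $i$. The face $\Gamma_{ij}$ contributes $\int_{\Gamma_{ij}}\varphi|\nabla(q_i-q_j)|$. By \eqref{normal}, \eqref{tangent} and \eqref{trace},
\begin{equation}\label{facetrace}
\sum_{\{i,j\}}d_{ij}\int_{\Gamma_{ij}}\varphi\le C\int_M(\varphi+\epsilon|\nabla\varphi|).
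\end{equation}

\subsection{The dual energy}
The next lemma is the source of second-order accuracy.

\begin{lemma}\label{dual}
For $f\in\E_\Lambda$, the quantity $\mathcal D(f)=\sum_{\{i,j\}}d_{ij}\int_{\Gamma_{ij}}\langle\nabla f,n_{ij}\rangle^2$ satisfies
$$|\mathcal D(f)-a(f)|\le C\kappa^2\epsilon^2a(f).$$
\end{lemma}

\begin{proof}
On $U_i$ we have
$$\dv\big(\langle\nabla q_i,\nabla f\rangle\nabla f\big)=\nabla^2q_i(\nabla f,\nabla f)+\langle\nabla\psi,Z_f\rangle .$$
Integrate over $U_i$ and sum over $i$. Since $\psi$ is Lipschitz on all of $M$, the last term can be integrated by parts without creating face terms. This gives
\begin{multline}\label{identity}
\sum_{\{i,j\}}\int_{\Gamma_{ij}}|\nabla(q_i-q_j)|\langle\nabla f,n_{ij}\rangle^2=\sum_i\int_{U_i}\nabla^2q_i(\nabla f,\nabla f)-\int_M\psi\dv Z_f\\
+\int_\Sigma\big(\psi\langle Z_f,\nu\rangle-f_\nu\langle\nabla\psi,\nabla f\rangle\big).
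\end{multline}
The left side is $(1+O(\epsilon^2))\mathcal D(f)$ by \eqref{normal}. The first term on the right is $(1+O(\epsilon^2))a(f)$ by (G1). The second is $O(\kappa^2\epsilon^2a(f))$ by \eqref{bochner} and \eqref{regeq}. In the boundary term, \eqref{tangent} gives
$$\langle\nabla\psi,\nabla f\rangle=\langle\nabla_\Sigma\psi,\nabla_\Sigma f\rangle+O(\epsilon^2|f_\nu|).$$
So this term is also $O(\kappa^2\epsilon^2a(f))$, by \eqref{reilly} and \eqref{regeq}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}
We check the hypotheses of Proposition~\ref{compare} for $(E_V,R)$, with $\gamma=C\kappa^2\epsilon^2$.

The function $\bar v$ has bounded variation, and $|\nabla\bar v|$ is the area measure on the faces with density $|v_i-v_j|$. A cell meeting $B_{5\epsilon}(x)$ contains the ball $B_{\epsilon/2}(x_i)\subset B_{9\epsilon}(x)$. By \eqref{poincare} with $p=1$, the oscillation of $\bar v$ on $B_{5\epsilon}(x)$ is at most $C\epsilon^{1-n}\sum'|\Gamma_{ij}||v_i-v_j|$. Here $\sum'$ runs over the boundedly many faces meeting $B_{C\epsilon}(x)$. Since $|\Gamma_{ij}|\le C\epsilon^{n-1}$, Cauchy--Schwarz gives
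$$\omega(x)^2\le C\epsilon^{-n}{\sum}'\frac{|\Gamma_{ij}|}{d_{ij}}(v_i-v_j)^2,\qquad\text{so}\qquad\int_M\omega^2\le CE_V(v).$$
Thus $(E_V,R)$ is a discrete problem, and Lemma~\ref{smooth} gives \eqref{S} with $F=I_\epsilon v$.

Let $f\in\E_\Lambda$ and $u=\tilde f|_Y$. Condition \eqref{A1} follows from \eqref{traceerr}. On $\Gamma_{ij}$ define
$$e_{ij}=\langle\nabla f,n_{ij}\rangle-\frac{u_j-u_i}{d_{ij}} .$$
Expand $\tilde f$ along the geodesics from a point of $\Gamma_{ij}$ to $x_i$ and to $x_j$. With \eqref{normal}, this gives
$$e_{ij}=\langle\nabla(f-\tilde f),n_{ij}\rangle+O(\epsilon G_2(x_i)).$$
Now apply \eqref{facetrace} to $\varphi=|\nabla(f-\tilde f)|^2$. By \eqref{regeq}, \eqref{Gbounds} and Lemma~\ref{clement},
\begin{equation}\label{ebound}
\sum_{\{i,j\}}d_{ij}\int_{\Gamma_{ij}}e_{ij}^2\le C\kappa^2\epsilon^2a(f).
\end{equation}

The flux of $\nabla f$ out of each cell is zero. Multiplying by $v_i$ and summing yields
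\begin{equation}\label{flux}
\sum_{\{i,j\}}(v_j-v_i)\int_{\Gamma_{ij}}\langle\nabla f,n_{ij}\rangle=\langle f_\nu,Rv\rangle_\Sigma .
\end{equation}
Therefore $\langle f_\nu,Rv\rangle_\Sigma-E_V(u,v)=\sum(v_j-v_i)\int_{\Gamma_{ij}}e_{ij}$. Cauchy--Schwarz and \eqref{ebound} give \eqref{A2}. Finally, expand the square in \eqref{ebound} and use \eqref{flux} with $v=u$:
$$\sum_{\{i,j\}}d_{ij}\int_{\Gamma_{ij}}e_{ij}^2=\mathcal D(f)-2\langle f_\nu,Ru\rangle_\Sigma+E_V(u).$$
Together with \eqref{ebound} and Lemma~\ref{dual}, this is \eqref{A3}. \qed

\section{Discretization of the Neumann problem}\label{sec:neu}

We now prove Theorem~\ref{thm4}. Let $\E_\Lambda$ be spanned by the Neumann eigenfunctions with eigenvalue at most $\Lambda$, and let $\kappa=1+\sqrt\Lambda$. Proposition~\ref{compare} used only the eigenfunction expansion and the identity $a(f,F)=\langle f_\nu,F\rangle_\Sigma$. It remains valid when $L^2(\Sigma)$, $f_\nu$, $Tv$ and $\sigma_k$ are replaced by $L^2(M)$, $-\Delta f$, $\bar v$ and $\lambda_k$.

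For $f\in\E_\Lambda$ we have $\|\Delta f\|_2^2\le\Lambda a(f)$ and $a(\Delta f)\le\Lambda^2a(f)$. Since $f_\nu=0$, we also have $|\langle Z_f,\nu\rangle|\le C|\nabla f|^2$ on $\Sigma$. Integrating \eqref{bochner} and using \eqref{trace},
$$\|\nabla^2f\|_2^2\le C\kappa^2a(f)+C\int_\Sigma|\nabla f|^2,\qquad\int_\Sigma|\nabla f|^2\le C\left(a(f)+a(f)^{1/2}\|\nabla^2f\|_2\right).$$
These inequalities and \eqref{trace} give \eqref{regeq}. So \eqref{Gbounds} and Lemmas~\ref{clement}, \ref{energy} and~\ref{residual} hold as stated. On both graphs, Lemmas~\ref{clement} and~\ref{smooth} give
$$\|\bar u-f\|_2^2\le Cr^2a(f),\qquad\|I_rv-\bar v\|_2^2\le Cr^2E(v).$$
Since $\lambda_k\le\kappa^2$, conditions \eqref{S} and \eqref{A1} follow.

For the proximity graph, these bounds and $\|\Delta f\|_2^2\le\kappa^2a(f)$ give \eqref{A2} and \eqref{A3} as in the proof of Theorem~\ref{thm1}, with $\gamma=C(\kappa\rho+h^\theta)$.

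For the Voronoi graph, identity \eqref{identity} holds for every smooth $f$. Now $\int_M|\dv Z_f|\le C\kappa^2a(f)$, and the boundary term reduces to $\int_\Sigma\psi\langle Z_f,\nu\rangle=O(\kappa\epsilon^2a(f))$. So Lemma~\ref{dual} holds. The right side of \eqref{flux} becomes $-\int_M\bar v\,\Delta f$. The rest of Section~\ref{sec:vor} is unchanged and gives $\gamma=C\kappa^2\epsilon^2$. \qed

\section{Optimality of the estimates}\label{sec:opt}

All examples start from the flat cylinder $M=(\mathbb R/2\pi\mathbb Z)^{n-1}\times[-\pi,\pi]$. Here $\sigma_1=1/\pi$, with eigenfunction $x_n$. The nonzero tangential frequencies $m$ give the eigenvalues $|m|\tanh\pi|m|$ and $|m|\coth\pi|m|$. When $n=2$ and $2\pi/\epsilon$ is an even integer, the \emph{square net} $X=\epsilon\mathbb Z^2\cap M$, $B=X\cap\Sigma$ is a maximal $\epsilon$-separated set with $Y=X$.

\subsection{The Voronoi graph}

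\begin{proposition}
Let $n=2$ and take the square net.
\begin{enumerate}[label=(\alph*)]
\item If $\log(1/\epsilon)\le m\le c/\epsilon$ and $k=4m$, then $\sigma_k^V(X,B)-\sigma_k\ge c\,\sigma_k^3\epsilon^2$.
\item There are metrics $g_\epsilon$, in a fixed class $\mathcal M_2$, with $\sigma_1(g_\epsilon)\le1/\pi-c\epsilon^2$ and with the same Voronoi cells, cell measures, face lengths and edge lengths as the flat metric.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The edge weights are $1$, except along $\Sigma$, where they are $1/2$. Define $s\geq0$ by $\cosh s\epsilon=2-\cos m\epsilon$. The discrete eigenfunctions of frequency $m\neq0$ are $e^{imx_1}\cosh sx_2$ and $e^{imx_1}\sinh sx_2$. Their eigenvalues are $\epsilon^{-1}\sinh s\epsilon$ multiplied by $\tanh\pi s$ or $\coth\pi s$. In the given range these two factors are $1+O(\epsilon^5)$, and
$$\epsilon^{-1}\sinh s\epsilon=m\left(1+\tfrac1{12}m^2\epsilon^2+O(m^4\epsilon^4)\right).$$
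In both spectra, the frequencies $\pm m$ occupy the indices $4m-2,\dots,4m+1$. The claim follows.

(b) Fix a smooth nonzero function $\beta\ge0$ supported in $(1/8,1/4)$. In polar coordinates $(r,\vartheta)$ around each vertex with $|x_2|\le1$, set
$$g_\epsilon=dr^2+\big(1+\epsilon^2\beta(r/\epsilon)\cos2\vartheta\big)^2r^2\,d\vartheta^2 .$$
The curvature is bounded and the metric is flat near $\Sigma$. The injectivity radius is bounded below by~\cite{CGT}. The distance to each vertex is unchanged on the disc of radius $3\epsilon/4$, which contains its cell. So the cells, faces and edge lengths are unchanged. The areas are unchanged because $\cos2\vartheta$ has mean zero. In each modified cell the energy of $x_2$ changes by
$$-\epsilon^2\iint\beta(r/\epsilon)\cos^22\vartheta\;r\,dr\,d\vartheta+O(\epsilon^6)\le-c\epsilon^4 .$$
There are about $\epsilon^{-2}$ such cells, and $x_2$ has mean zero on $\Sigma$. Using it as a test function proves the claim.
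\end{proof}

\subsection{The proximity graph}

\begin{proposition}
On the flat cylinder, with the correction of~\cite{AB} and any $(X,B)$, we have $\sigma_1(X,B)-\sigma_1\ge c\rho-C\epsilon/\rho$ for small $\rho$ and $\epsilon/\rho$.
\end{proposition}

\begin{proof}
We first recall what we need from~\cite{AB}. Let $\mathbb D_t=\{|z|<1,\ z_n\ge-t\}$ and
$$\Theta(t)=\int_{\mathbb D_t}\phi(|z|)\,dz,\qquad\mathbf L(t,z)=\frac{2c_\phi}{\Theta(t)}z-\frac{\Theta'(t)}{\Theta(t)^2}\phi(|z|)e_n .$$
The correction is built in~\cite[Section 2.2]{AB} from a positive function $Q_t(z)$ of $t$ and $z_n^2/|z|^2$, continuous in $t$. It satisfies $Q_0\ge2$ (there $a_0(0)=b_0(0)=2$), and the diagonal matrix $\mathbf G(t)=\int_{\mathbb D_t}\mathbf L\otimes\mathbf L/Q_t$ is at most $2c_\phi I$. Put $r=\rho-4\epsilon$, $t=d(x,\Sigma)/r$ and $F=I_rv$, with $e_n$ the inward normal. Lemmas 5.4 and 5.7 of~\cite{AB} give
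$$\frac{2c_\phi}{r^2}\int_M\int_{\mathbb D_t}Q_t(z)\big(\bar v(x+rz)-\bar v(x)\big)^2dz\,dx\le(1+Ch)E_\rho(v)$$
and $\|F\|_\Sigma\ge\|T_\rho v\|_\Sigma-Ch\,E_\rho(v)^{1/2}$.

Since $\nabla F(x)=r^{-1}\int_{\mathbb D_t}\mathbf L(t,z)(\bar v(x+rz)-\bar v(x))\,dz$, Cauchy--Schwarz yields
$$\int_M2c_\phi\langle\mathbf G(t)^{-1}\nabla F,\nabla F\rangle\le(1+Ch)E_\rho(v).$$
On $\mathbb D_0$ one has $\Theta(0)=\frac12$, $\int z_n^2=\frac1{4c_\phi}$, $\int z_n\phi=\frac{\Theta'(0)}{n+3}$ and $\int\phi^2=\frac{2c_\phi}{n+4}$. Hence
$$\mathbf G_{nn}(0)\le\frac12\int_{\mathbb D_0}\mathbf L_n^2=2c_\phi\left(1-\frac{8\Theta'(0)^2}{(n+3)(n+4)}\right)<2c_\phi .$$
By continuity in $t$, it follows that
$$a(F)+c\int_{N_{c\rho}}(\partial_nF)^2\le(1+Ch)E_\rho(v).$$
By separation of variables, the form on the left has first nonzero Steklov eigenvalue $(\pi-c'\rho)^{-1}$ for some $c'>0$. Apply min--max to the images of the first two discrete eigenfunctions.
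\end{proof}

\begin{proposition}
Suppose that Theorem~\ref{thm1} holds for $n=2$ with an exponent $\theta'\in(0,2)$ in place of $4/3$. Then
$$\#\{z\in\mathbb Z^2:|z|<P\}=\pi P^2+O(P^{2-\theta'}).$$
In particular $\theta'<3/2$.
\end{proposition}

\begin{proof}
Take the square net, fix $P=\rho/\epsilon\ge16$, and let $\epsilon\to0$. Put $b_P=2\pi^{-1}P^{-4}\sum_{|z|<P}|z|^2$. We claim that $\sigma_1(X,B)\to b_P\sigma_1$. Testing with $1$ and $x_2$ gives $\limsup\sigma_1(X,B)\le b_P\sigma_1$.

Conversely, let $v$ be a first nonconstant eigenfunction with $\|T_\rho v\|_\Sigma=1$. By Lemma~\ref{smooth}, along a subsequence $I_\rho v$ converges weakly in $H^1(M)$ to some $F$, and $\bar v\to F$ in $L^2(M)$. The trace of $F$ has norm one and mean zero. For each $z\in\mathbb Z^2$, the quotient $(\bar v(\cdot+\epsilon z)-\bar v)/\epsilon$ tends to $z\cdot\nabla F$ as a distribution in the interior of $M$. By weak lower semicontinuity on compact subsets, $\liminf E_\rho(v)\ge b_Pa(F)\ge b_P\sigma_1$. This proves the claim.

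The hypothesis now gives $b_P=1+O(P^{-\theta'})$, and partial summation gives the lattice point estimate. Hardy~\cite{Hardy} proved that the error in this count is not $O(P^{1/2})$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{AT} A. B. Andreev and T. D. Todorov, \emph{Isoparametric finite-element approximation of a Steklov eigenvalue problem}, IMA J. Numer. Anal. 24 (2004), 309--322.
\bibitem{Aubry} E. Aubry, \emph{Approximation of the spectrum of a manifold by discretization}, arXiv:1301.3663.
\bibitem{AB} S. Audet-Beaumont, \emph{A graph discretization of the Steklov and Neumann problems on domains in complete Riemannian manifolds}, arXiv:2611.17491.
\bibitem{BO} I. Babu\v ska and J. Osborn, \emph{Eigenvalue problems}, Handbook of Numerical Analysis II, North-Holland, 1991.
\bibitem{BIK} D. Burago, S. Ivanov and Y. Kurylev, \emph{A graph discretization of the Laplace--Beltrami operator}, J. Spectr. Theory 4 (2014), 675--714.
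\bibitem{CG} J. Calder and N. Garc\'ia Trillos, \emph{Improved spectral convergence rates for graph Laplacians on $\varepsilon$-graphs and $k$-NN graphs}, arXiv:1910.13476.
\bibitem{CGT} J. Cheeger, M. Gromov and M. Taylor, \emph{Finite propagation speed, kernel estimates for functions of the Laplace operator, and the geometry of complete Riemannian manifolds}, J. Differential Geom. 17 (1982), 15--53.
\bibitem{CFL} N. H. Christ, R. Friedberg and T. D. Lee, \emph{Weights of links and plaquettes in a random lattice}, Nuclear Phys. B 210 (1982), 337--346.
\bibitem{Clement} P. Cl\'ement, \emph{Approximation by finite element functions using local regularization}, RAIRO Anal. Num\'er. 9 (1975), 77--84.
\bibitem{CGH} B. Colbois, A. Girouard and A. Hassannezhad, \emph{The Steklov and Laplacian spectra of Riemannian manifolds with boundary}, J. Funct. Anal. 278 (2020), 108409.
\bibitem{CGR} B. Colbois, A. Girouard and B. Raveendran, \emph{The Steklov spectrum and coarse discretizations of manifolds with boundary}, Pure Appl. Math. Q. 14 (2018), 357--392.
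\bibitem{DN} J. Droniou and N. Nataraj, \emph{Improved $L^2$ estimate for gradient schemes, and super-convergence of the TPFA finite volume scheme}, arXiv:1602.07359.
\bibitem{EGH} R. Eymard, T. Gallou\"et and R. Herbin, \emph{Finite volume methods}, Handbook of Numerical Analysis VII, North-Holland, 2000.
\bibitem{EGH2} R. Eymard, T. Gallou\"et and R. Herbin, \emph{Optimal error bounds for the two point flux approximation finite volume scheme}, arXiv:2405.16985.
\bibitem{Falconer} K. J. Falconer, \emph{On the Hausdorff dimensions of distance sets}, Mathematika 32 (1985), 206--212.
\bibitem{GLW} Y. Gao, J.-G. Liu and N. Wu, \emph{Data-driven efficient solvers for Langevin dynamics on manifold in high dimensions}, arXiv:2005.12787.
\bibitem{Gray} A. Gray, \emph{Tubes}, second edition, Birkh\"auser, 2004.
\bibitem{Hajlasz} P. Haj\l asz, \emph{Sobolev spaces on an arbitrary metric space}, Potential Anal. 5 (1996), 403--415.
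\bibitem{Hardy} G. H. Hardy, \emph{On Dirichlet's divisor problem}, Proc. London Math. Soc. (2) 15 (1916), 1--25.
\bibitem{Hlawka} E. Hlawka, \emph{\"Uber Integrale auf konvexen K\"orpern I}, Monatsh. Math. 54 (1950), 1--36.
\bibitem{IS} A. Iosevich and S. Senger, \emph{Sharpness of Falconer's estimate in continuous and arithmetic settings, geometric incidence theorems and distribution of lattice points in convex domains}, arXiv:1006.1397.
\bibitem{JK} J. Jost and H. Karcher, \emph{Geometrische Methoden zur Gewinnung von a-priori-Schranken f\"ur harmonische Abbildungen}, Manuscripta Math. 40 (1982), 27--77.
\bibitem{Lu} J. Lu, \emph{Graph approximations to the Laplacian spectra}, J. Topol. Anal. 14 (2022), 111--145.
\bibitem{Lyons} A. Lyons, \emph{Spectral convergence of the discrete Steklov problem}, arXiv:2610.40920.
\bibitem{Omnes} P. Omnes, \emph{On the second-order convergence of a function reconstructed from finite volume approximations of the Laplace equation on Delaunay--Voronoi meshes}, ESAIM Math. Model. Numer. Anal. 45 (2011), 627--650.
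\bibitem{PS} W. Prager and J. L. Synge, \emph{Approximations in elasticity based on the concept of function space}, Quart. Appl. Math. 5 (1947), 241--269.
\bibitem{Reilly} R. C. Reilly, \emph{Applications of the Hessian operator in a Riemannian manifold}, Indiana Univ. Math. J. 26 (1977), 459--472.
\end{thebibliography}
\end{document}
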